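\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cl}{\mathsf{cl}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\ran}{\mathsf{ran}}
\newcommand{\Gd}{\mathsf{G_\delta}}
\newcommand{\Fs}{\mathsf{F_\sigma}}
\newcommand{\CDH}{\mathsf{CDH}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\Ell}{\mathsf{L}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}

\begin{document}

\title[Countable dense homogeneity via finite partitions]{Countable dense homogeneity via finite clopen partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
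We give a short proof of Medini's theorem that every countably controlled, h-homogeneously embedded subspace of $2^\omega$ is countable dense homogeneous. The proof uses finite clopen partitions and compactness, and it needs no Knaster-Reichbach covers. It also works under a weaker hypothesis, which infinite powers satisfy for a trivial reason. Hence the countable dense homogeneity of $X^\omega$ for every zero-dimensional countably controlled $X$ follows in a few lines, without the theorems of Dow and Pearl and of van Engelen and Medvedev. So does the existence in $\ZFC$ of a non-Polish $X\subseteq 2^\omega$ whose $\omega$-th power is countable dense homogeneous.
\end{abstract}

\maketitle

\section{Introduction}

All spaces in this article are separable and metrizable, and finite sets count as countable. A space $X$ is \emph{countable dense homogeneous} (briefly, $\CDH$) if any countable dense subset of $X$ can be mapped onto any other by a homeomorphism of $X$. The following two notions come from \cite[Section 7]{medini}. A space $X$ is \emph{countably controlled} if each of its countable subsets is contained in a Polish subspace of $X$. A subspace $X$ of $2^\omega$ is \emph{h-homogeneously embedded} in $2^\omega$ if there are a $\pi$-base $\BB$ for $2^\omega$ made of clopen sets and homeomorphisms $\varphi_U:2^\omega\longrightarrow U$ for $U\in\BB$ with $\varphi_U[X]=X\cap U$.

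Our purpose is to give a simpler proof of the main result of \cite{medini}, which reads as follows (see \cite[Theorem 7.3]{medini}).

\begin{theorem}[Medini]\label{original}
If $X$ is countably controlled and h-homogeneously embedded in $2^\omega$, then $X$ is $\CDH$.
\end{theorem}

Medini used this theorem to answer a question of Hru\v{s}\'ak and Zamora Avil\'es (see \cite[Question 3.2]{hrusakzamora}), by finding in $\ZFC$ a non-Polish $X\subseteq 2^\omega$ such that $X^\omega$ is $\CDH$. He also deduced that $X^\omega$ is $\CDH$ whenever $X$ is zero-dimensional and countably controlled (see \cite[Theorems 8.4 and 9.4]{medini}). The latter deduction depends on a theorem of Dow and Pearl \cite{dowpearl}, and on a theorem of van Engelen and Medvedev about the h-homogeneity of $\omega$-th powers (see \cite[Theorem 9.2]{medini}). Later, Medvedev proved that every countably controlled h-homogeneous zero-dimensional space is $\CDH$, together with a non-separable version (see \cite[Theorem 2 and Corollary 1]{medvedev}).

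The proofs in \cite{medini} and \cite{medvedev}, which are the only earlier ones known to us, rest on Knaster-Reichbach covers. These go back to \cite{knasterreichbach}, and were brought into the subject by Hern\'andez-Guti\'errez, Hru\v{s}\'ak and van Mill \cite{hhvm}. In both proofs one builds an increasing sequence of homeomorphisms between closed nowhere dense sets. Each of them comes with a pair of matched infinite partitions, chosen so that continuity survives the next extension.

We avoid this machinery by never extending a partial homeomorphism. We work with finite partitions, and each pair of corresponding cells carries a single partial homeomorphism. When the cells are subdivided, a new pair either inherits a restriction of this map or, if it misses the map altogether, starts afresh. Continuity is then checked only once, by the closed graph theorem for compact spaces. The complete argument occupies Sections \ref{secpairings} and \ref{secmain}. It does not require the maps $\varphi_U$ to have open range, and for this reason the results on powers become immediate (see Section \ref{secpowers}). In Section \ref{secintrinsic} we recover the separable case of Medvedev's result.

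Several ingredients are borrowed. The plan of enclosing a suitable countable set in a Polish subspace, then copying the compact pieces of its complement from one side to the other, least index first, is the one in \cite{medini}, where the technique is credited to Medvedev. In a similar spirit, homeomorphisms of $2^\omega$ are assembled from embeddings in \cite{steel}. Matching finite clopen partitions is the classical way to prove Brouwer's characterization of $2^\omega$, and it is done along a fixed partial homeomorphism in \cite[proof of Lemma 2.4]{brz}, for example. Our contribution is the recursion described in the previous paragraph, and the shortcuts that it allows.

\section{Pairings}\label{secpairings}

We take for granted the textbook facts that a Polish subspace of $2^\omega$ is $\Gd$ and conversely, that countable products of Polish spaces are Polish, that every zero-dimensional space embeds in $2^\omega$, and that every non-empty compact zero-dimensional space without isolated points is homeomorphic to $2^\omega$ (see \cite{kechris}). Fix a compatible metric on $2^\omega$. Functions are identified with their graphs.

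A \emph{box} is a set $V\times W$ whose \emph{sides} $V$ and $W$ are non-empty clopen subsets of $2^\omega$. A \emph{pairing} of $V\times W$ is a finite family of boxes $\{V_i\times W_i:i<k\}$ such that $V$ is the disjoint union of the $V_i$ and $W$ is the disjoint union of the $W_i$. If each member of a pairing is replaced by a pairing of that member, the result is again a pairing. A \emph{thin map} is a homeomorphism between two (possibly empty) compact nowhere dense subsets of $2^\omega$.

Notice that if a pairing covers a thin map $p$, and $R=V'\times W'$ is one of its members, then $p\cap R$ is a thin map such that
\begin{equation}\label{restrict}
\dom(p\cap R)=\dom(p)\cap V'\quad\text{and}\quad\ran(p\cap R)=\ran(p)\cap W'.
\end{equation}
This is because no other member has a first side meeting $V'$ or a second side meeting $W'$.

\begin{lemma}\label{split}
Let $p$ be a thin map contained in a box $V\times W$, and let $\varepsilon>0$. Then $p$ is covered by a pairing of $V\times W$ in which all sides have diameter less than $\varepsilon$.
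\end{lemma}
\begin{proof}
Partition $V$ into non-empty clopen sets $V_i$ for $i<k$, each of diameter less than $\varepsilon$. The open set $W\setminus\ran(p)$ is non-empty, hence infinite, so it contains distinct points $w_i$ for $i<k$. The compact sets $p[V_i\cap\dom(p)]\cup\{w_i\}$ are pairwise disjoint, so they can be enlarged to clopen sets $W_i$ that partition $W$. The pairing $\{V_i\times W_i:i<k\}$ covers $p$, and its first sides are small. To make the second sides small too, apply the same argument with the coordinates interchanged to each box $V_i\times W_i$ and the thin map $p\cap(V_i\times W_i)$.
\end{proof}

\section{The main result}\label{secmain}

The only consequence of being h-homogeneously embedded that we will use is the following.

\begin{definition}
A subspace $X$ of $Z$ is \emph{self-embedding} in $Z$ if for every non-empty open $U\subseteq Z$ there is an embedding $e:Z\longrightarrow U$ such that $e^{-1}[X]=X$.
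\end{definition}

If $X$ is h-homogeneously embedded in $2^\omega$, then the maps $\varphi_U$ witness that $X$ is self-embedding in $2^\omega$. Therefore, Theorem \ref{original} is a special case of the next result.

\begin{theorem}\label{main}
Let $X$ be countably controlled and self-embedding in $2^\omega$, and let $A$ and $B$ be countable dense subsets of $X$. Then there is a homeomorphism $h$ of $2^\omega$ such that $h[X]=X$ and $h[A]=B$. In particular, $X$ is $\CDH$.
\end{theorem}
\begin{proof}
We can assume that $X\neq\varnothing$. For each of the countably many non-empty clopen $U\subseteq 2^\omega$, fix an embedding $e_U:2^\omega\longrightarrow U$ with $e_U^{-1}[X]=X$. These maps show that $X$ is dense in $2^\omega$, hence so are $A$ and $B$. The set
$$
D=A\cup B\cup\bigcup_U e_U^{-1}[A\cup B]
$$
is a countable subset of $X$, so there is a $\Gd$ subset $G$ of $2^\omega$ with $D\subseteq G\subseteq X$. Write $2^\omega\setminus G=\bigcup_{\ell\in\omega}K_\ell$, where each $K_\ell$ is compact.

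Call a pair $\langle x,y\rangle\in 2^\omega\times 2^\omega$ \emph{good} if
$$
(x\in X\leftrightarrow y\in X)\quad\text{and}\quad(x\in A\leftrightarrow y\in B).
$$
We need a homeomorphism of $2^\omega$ that consists of good pairs. Let $\{S_k:k\in\omega\}$ list the \emph{strips}
$$
\{a\}\times 2^\omega,\qquad 2^\omega\times\{b\},\qquad K_\ell\times 2^\omega,\qquad 2^\omega\times K_\ell,
$$
where $a\in A$, $b\in B$ and $\ell\in\omega$. A pair that lies in no strip is good, since it belongs to $(X\setminus A)\times(X\setminus B)$.

The \emph{rank} of a box $R=V\times W$ is the least $k$ such that $R$ meets $S_k$. It exists because $A$ is dense. A \emph{guide} for $R$ is a thin map $p\subseteq R$ consisting of good pairs such that, with $k$ the rank of $R$,
\begin{itemize}
\item $\dom(p)=K\cap V$ if $S_k$ has the form $K\times 2^\omega$,
\item $\ran(p)=K\cap W$ if $S_k$ has the form $2^\omega\times K$.
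\end{itemize}
In particular, guides are non-empty.

We claim that every box $V\times W$ has a guide. By symmetry, assume that the first strip that it meets is of the form $K\times 2^\omega$. If $K=\{a\}$ with $a\in A$, take $p=\{\langle a,b\rangle\}$ for any $b\in B\cap W$. If $K=K_\ell$, take $p=e_W\upharpoonright(K_\ell\cap V)$. Since $K_\ell\cap D=\varnothing$, the compact sets $\dom(p)$ and $\ran(p)$ both miss the dense set $A\cup B$. So $p$ is thin, and its pairs are good because $e_W^{-1}[X]=X$. This proves the claim.

Next, we define pairings $\PP_n$ of $2^\omega\times 2^\omega$ for $n\in\omega$, and a guide $p_n(R)$ for each $R\in\PP_n$. Let $\PP_0=\{2^\omega\times 2^\omega\}$, with any guide. To obtain $\PP_{n+1}$, use Lemma \ref{split} to replace each $R\in\PP_n$ by a pairing of $R$ that covers $p_n(R)$ and has sides of diameter less than $2^{-n}$. Given a member $R'$ of this pairing, proceed as follows.
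\begin{itemize}
\item If $R'$ has the same rank as $R$, let $p_{n+1}(R')=p_n(R)\cap R'$. This is a guide for $R'$ by (\ref{restrict}).
\item Otherwise, let $p_{n+1}(R')$ be any guide for $R'$.
\end{itemize}

Set $h=\bigcap_{n\in\omega}\bigcup\PP_n$. Given $x\in 2^\omega$, each $\PP_n$ has exactly one member whose first side contains $x$. These boxes decrease, and their second sides shrink to a single point, so there is exactly one $y$ with $\langle x,y\rangle\in h$. The same holds with the coordinates interchanged. Thus $h$ is a bijection of $2^\omega$ with closed graph, hence a homeomorphism by compactness.

It remains to check that every $\langle x,y\rangle\in h$ is good, and we can assume that $\langle x,y\rangle\in S_k$ for some $k$. Let $R_n$ be the member of $\PP_n$ that contains $\langle x,y\rangle$. The ranks of the boxes $R_n$ are non-decreasing and at most $k$, so they are constant from some index $m$ on. Hence the guides $p_n(R_n)$ for $n\geq m$ form a decreasing sequence of non-empty compact sets. Their intersection is a non-empty subset of $\bigcap_{n\in\omega}R_n=\{\langle x,y\rangle\}$. Therefore $\langle x,y\rangle$ belongs to the guide $p_m(R_m)$, so it is good.
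\end{proof}

\section{Infinite powers and $\lambda'$-sets}\label{secpowers}

In this section we derive the two applications mentioned in the introduction. The first is \cite[Theorem 9.4]{medini}.

\begin{theorem}[Medini]\label{power}
If $X$ is zero-dimensional and countably controlled, then $X^\omega$ is $\CDH$.
\end{theorem}
\begin{proof}
We can assume that $|X|\geq 2$ and $X\subseteq 2^\omega$. Let $Z$ be the closure of $X$, so that $Z^\omega$ is homeomorphic to $2^\omega$. Given a non-empty open $U\subseteq Z^\omega$, the density of $X$ in $Z$ yields a finite sequence $s$ of elements of $X$ all of whose extensions in $Z^\omega$ belong to $U$. Then $e(z)=s^\frown z$ defines an embedding $e:Z^\omega\longrightarrow U$ with $e^{-1}[X^\omega]=X^\omega$. So $X^\omega$ is self-embedding in $Z^\omega$.

If $D\subseteq X^\omega$ is countable, then the coordinates of its points all lie in some Polish $G\subseteq X$, hence $D\subseteq G^\omega\subseteq X^\omega$. So $X^\omega$ is countably controlled, and Theorem \ref{main} applies.
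\end{proof}

A set $Y\subseteq 2^\omega$ is a \emph{$\lambda'$-set} if, for every countable $D\subseteq 2^\omega$, all countable subsets of $Y\cup D$ are $\Gd$ in $Y\cup D$. As in \cite{medini}, the example relies on two classical results. The first, due to Sierpi\'nski, is that a $\lambda'$-set of size $\omega_1$ exists in $\ZFC$ (see \cite[Theorem 5.5 and the discussion after it]{millers}). The second, due to Martin and Solovay, is that under $\MA+\neg\CH+\omega_1=\omega_1^\Ell$ all subsets of $2^\omega$ of size $\omega_1$ are coanalytic (see \cite[Theorem 23.3]{millerd}). The following is \cite[Theorem 8.4]{medini}.

\begin{corollary}[Medini]\label{example}
There is a non-Polish $X\subseteq 2^\omega$ such that $X^\omega$ is $\CDH$, and such that $X$ is analytic if $\MA+\neg\CH+\omega_1=\omega_1^\Ell$ holds.
\end{corollary}
\begin{proof}
Let $X=2^\omega\setminus Y$, where $Y$ is any $\lambda'$-set of size $\omega_1$. Given a countable $D\subseteq X$, there is a $\Gd$ subset $G$ of $2^\omega$ with $G\cap(Y\cup D)=D$, hence $D\subseteq G\subseteq X$. So $X$ is countably controlled, and $X^\omega$ is $\CDH$ by Theorem \ref{power}.

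If $X$ were Polish, then $Y$ would be an uncountable $\Fs$, so it would contain a copy $C$ of $2^\omega$. A countable dense subset of $C$ would then be $\Gd$ in $C$, contradicting the Baire category theorem. The last assertion follows from the theorem of Martin and Solovay.
\end{proof}

\section{An intrinsic version}\label{secintrinsic}

We conclude with a form of Theorem \ref{main} that does not mention an ambient space. A zero-dimensional space is \emph{h-homogeneous} if it is homeomorphic to each of its non-empty clopen subspaces. Such spaces satisfy the assumption on closed copies below, so the next result includes \cite[Corollary 1]{medvedev}. We make no claim about the non-separable results of that article.

\begin{corollary}\label{intrinsic}
Let $X$ be zero-dimensional and countably controlled. If every non-empty open subset of $X$ contains a copy of $X$ that is closed in $X$, then $X$ is $\CDH$.
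\end{corollary}
\begin{proof}
We can assume that $|X|\geq 2$, in which case $X$ has no isolated points. Fix a countable base $\UU$ of non-empty clopen subsets of $X$, and embeddings $e_U:X\longrightarrow U$ with closed range for $U\in\UU$. If $C\subseteq X$ is clopen, then the disjoint closed sets $e_U[C]$ and $e_U[X\setminus C]$ can be separated by a clopen set, so $C=e_U^{-1}[T]$ for some clopen $T\subseteq X$. By closing off in $\omega$ steps, we obtain a countable algebra $\Aa\supseteq\UU$ of clopen subsets of $X$ such that each homomorphism $T\mapsto e_U^{-1}[T]$ maps $\Aa$ onto $\Aa$.

Since $\Aa$ is countable and atomless, its Stone space $Z$ is a compactification of $X$ homeomorphic to $2^\omega$. By Stone duality, each $e_U$ extends to an embedding $f_U:Z\longrightarrow Z$. Its range is $\cl(e_U[X])\subseteq\cl(U)$, where closures are taken in $Z$. Since $e_U[X]$ is closed in $X$, we have $f_U[Z]\cap X=f_U[X]$, hence $f_U^{-1}[X]=X$ by injectivity. Finally, every non-empty open subset of $Z$ contains $\cl(U)$ for some $U\in\UU$. Thus $X$ is self-embedding in $Z$, and Theorem \ref{main} applies.
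\end{proof}

\end{document}
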